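\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\def\G{{\mathcal G}}\def\C{{\mathcal C}}\def\cS{{\mathcal S}}
\def\pr{{\mathbb P}}\def\ex{{\mathbb E}}\def\eps{\epsilon}
\def\ham{{\tt HAM}}\def\hall{{\tt HALL}}
\def\plog{\operatorname{polylog}n}\def\sgn{\operatorname{sgn}}
\def\up{\operatorname{up}}\def\down{\operatorname{down}}
\title{Hamiltonicity of inhomogeneous random graphs without expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let each pair $uv$ of $n$ vertices be an edge independently, with its own probability $p_{uv}\le1-\eps$. We assume no block structure, regularity or spectral gap. We ask only that $p_{uv}\ge\eps x_{uv}\log n$ for some fractional perfect matching $x$ that has small weights and puts polylogarithmic weight on every cut between large sets. We prove that Hamiltonicity then has a sharp threshold, which coincides with the threshold for Hall's condition and is located by an explicit convex program. When the probabilities are proportional to $x$ up to constant factors, we also obtain a hitting time theorem and the limiting probability in the critical window.
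\end{abstract}

\section{Introduction}

The binomial random graph is Hamiltonian with asymptotically the same probability as it has minimum degree two \cite{KS}, and the random graph process acquires the two properties together \cite{AKS,B}. Anastos, Frieze and Gao \cite{AFG} extended the first statement to stochastic block models with a fixed number of linear-sized blocks and two edge probabilities, and proposed the study of arbitrary probability matrices. Behind this lies a general question: when is a random graph with independent but non-identical edges Hamiltonian?

Sharp answers have so far relied on density, special structure or strong expansion. Johansson \cite{J} proved a hitting time theorem for weighted graphs whose random walk has all nontrivial eigenvalues $o(1)$, under further conditions on the weights. For random subgraphs of $(n,d,\lambda)$-graphs, Frieze and Krivelevich \cite{FK} asked how weak a spectral assumption suffices. Chen, Chen, Im and Wang \cite{CCIW}, building on \cite{DMMPS}, showed that $\lambda\le d/C$ is enough. Brada\v c and Janzer \cite{BJ} proved Hamiltonicity of regular sublinear expanders of large degree that are bipartite or far from bipartite. Their results on random subgraphs need the expected degree to be a large power of $\log n$. Dense graphon models are treated in \cite{GHP}.

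In this paper we remove the expansion assumption. Our random graphs may have diameter $n/\plog$, may be arbitrarily close to bipartite, and may have two halves joined by only $\plog$ edges. In the first theorem the expected degrees need not be comparable, so minimum degree is no longer the relevant obstruction. For block models, the number of blocks may grow at any rate.

\section{The main results}

Let $V=[n]$. Weight matrices on $V$ are symmetric and nonnegative with zero diagonal, and $x(S,T)=\sum_{u\in S,v\in T}x_{uv}$. Put $K=(\log n)^{15000}$; the exponent has not been optimised. We call $x$ a {\em backbone} if
\begin{align*}
\text{(A1)}&\quad x(u,V)=1\text{ for every }u;\\
\text{(A2)}&\quad x_{uv}\le 1/K\text{ for all }u,v;\\
\text{(A3)}&\quad x(S,V\setminus S)\ge\tfrac12\min\{|S|,K\}\text{ whenever }|S|\le n/2.
\end{align*}

The random graph $\G(P)$ contains each pair $uv$ independently with probability $p_{uv}$. Write \ham\ for the class of Hamiltonian graphs. Write \hall\ for the class of graphs in which every vertex set $S$ has at least $|S|$ neighbours, counting those in $S$. By Hall's theorem this means that $u\sigma(u)$ is an edge for all $u$, for some permutation $\sigma$ of $V$. Any graph with a Hamilton cycle, a 2-factor or a perfect matching is in \hall.

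With $r_{uv}=-\log(1-p_{uv})$, define
\[
\Psi(P)=\inf_y\sum_{u\in V}\sup_{s>0}\Big\{e^{-m_u(s)}-\frac{\log^2n}{s}\Big\},\qquad m_u(s)=\sum_v\min\{r_{uv},sy_{uv}\},
\]
where $y$ ranges over the matrices satisfying (A1) and $y_{uv}\le p_{uv}\log n$. The objective is convex in $y$. As usual, a.a.s.\ means with probability tending to 1 as $n\to\infty$.

\begin{thm}\label{thm:sharp}
Fix $\eps>0$. Suppose that $\eps x_{uv}\log n\le p_{uv}\le1-\eps$ for all $u,v$, where $x$ is a backbone.
\begin{enumerate}
\item[(a)] If $\Psi(P)>\log n$, then a.a.s.\ $\G(P)\notin\hall$.
\item[(b)] If $\Psi(P)\le\log n$, then a.a.s.\ $\G((1+\eps)P)\in\ham$.
\end{enumerate}
In particular, if $\pr(\G(P)\in\hall)\ge\eps$, then a.a.s.\ $\G((1+\eps)P)$ is Hamiltonian.
\end{thm}

Since $\eps$ can be decreased at will, \ham\ and \hall\ have the same sharp threshold. Minimum degree two can come much earlier. For example, let most pairs have probability $(\log n)/2n$, and join $n^{1/3}$ hubs to all vertices with probability $1/2$. Then all degrees are large, but about $\sqrt n$ vertices are adjacent only to hubs.

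For a rate matrix $r$, let copies of each pair $uv$ arrive according to an independent Poisson process of rate $r_{uv}$. Let $G_t$ consist of the pairs that have arrived by time $t$, and let $\tau_2$ be the first time at which $G_t$ has minimum degree two.

\begin{thm}\label{thm:hit}
Fix $\Lambda\ge1$. If $x_{uv}\le r_{uv}\le\Lambda x_{uv}$ for all $u,v$, where $x$ is a backbone, then a.a.s.\ $G_{\tau_2}\in\ham$.
\end{thm}

\begin{cor}
Fix $\Lambda\ge1$. Suppose $\theta x\le P\le\Lambda\theta x$ entrywise, for a backbone $x$ and some $\theta=\theta(n)$. With $d_u=\sum_vp_{uv}$,
\[
\pr(\G(P)\in\ham)=\exp\Big(-\sum_{u\in V}(1+d_u)e^{-d_u}\Big)+o(1).
\]
\end{cor}
\begin{proof}
By monotonicity we may assume $(\log n)/2\Lambda\le\theta\le2\log n$. Then $\G(P)$ is $G_\theta$ for rates between $x$ and $2\Lambda x$, so Theorem~\ref{thm:hit} applies. As $p_{uv}=O(K^{-1}\log n)$, any fixed number of distinct vertices all have degree at most one with probability $(1+o(1))\prod(1+d_u)e^{-d_u}$. Each factor is $o(1)$. Apply the method of moments on subsequences where the sum converges, and Chebyshev's inequality where it diverges.
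\end{proof}

\begin{cor}
Let $\Gamma$ be $d$-regular with $d\ge K$, and suppose at least $dK$ edges leave every set $S$ with $d/2\le|S|\le n/2$. If the edges of $\Gamma$ are revealed in uniformly random order, then a.a.s.\ a Hamilton cycle appears together with minimum degree two. This holds in particular if the second largest eigenvalue of $\Gamma$ is at most $d-4K$.
\end{cor}
\begin{proof}
Take $x=r$ to be the adjacency matrix divided by $d$. For the last statement, at least $(d-\lambda_2)|S|/2$ edges leave $S$.
\end{proof}

If $\G(P)$ is Hamiltonian with probability at least $1/2$, then averaging over Hamilton cycles gives some $x\le P$ satisfying (A1) with all cuts at least 1. Our hypothesis is this necessary condition with room to spare, together with (A2). Some room is needed, because Meredith \cite{M} constructed $d$-regular, $d$-edge-connected, non-Hamiltonian graphs on $O(d)$ vertices. Our results do not cover the hosts of small degree allowed in \cite{CCIW}, or the very thin cuts allowed in \cite{AFG}.

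\paragraph{Conventions.} Put $\eta=(\log n)^{-2500}$, so that $K=\eta^{-6}$. Implicit constants, and the exponents in $\plog$, may depend on $\eps$ and $\Lambda$. We write w.v.h.p.\ for probability $1-n^{-\omega(1)}$. Our construction is {\em abandoned} on certain events of total probability $o(1)$. A bound on a failure probability always refers to failing without having abandoned.

We use the inequalities of Chernoff, McDiarmid and Freedman. In particular, a sum $X$ of independent $[0,1]$-valued variables has $\pr(X\ge s)\le e^{-s}$ for $s\ge8\ex X$. By Finner's inequality \cite{Fi}, this holds with the exponent halved for {\em read-2} sums, in which the summands are functions of independent variables and each variable affects at most two summands.

\section{Small degrees}

\subsection{Proof of Theorem~\ref{thm:sharp}(a)}

Take independent exponential variables $E_{uv}$ of mean 1, and let $uv\in\G(P)$ when $E_{uv}\le r_{uv}$. Given $y$, the {\em priority} of such an edge is $E_{uv}/y_{uv}$. The event $B_u(s)$ that $u$ has no edge of priority at most $s$ has probability $e^{-m_u(s)}$.

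Suppose $A=\{\G(P)\in\hall\}$ has probability at least a constant $\delta>0$. It suffices to show that $\Psi(P)=O(1)$. On $A$ choose a permutation $\sigma$ as in the definition of \hall, and invert it with probability $1/2$. Then $y_{uv}=\pr(\sigma(u)=v\mid A)\le p_{uv}/\delta$ is admissible for $\Psi$. On $A\cap B_u(s)$ the vertex $v=\sigma(u)$ satisfies $sy_{uv}<r_{uv}$. Hence $\pr(B_u(s)\mid A)\le m_u(s)/s$.

For each $u$ whose supremum exceeds $2/n$, choose $s_u$ attaining half of it. Then $m_u(s_u)\le\log n$ and $s_u^{-1}\log^2n\le\pr(B_u(s_u))$. Therefore $\pr(B_u(s_u)\mid A)\le\pr(B_u(s_u))/2$.

Let $X$ count those events $B_u(s_u)$ that occur. A nonempty set of pairs lies in at most two stars, so the Hoeffding decomposition gives $\operatorname{Var}X\le2\ex X$. Thus
\[
(\ex X/2)^2\le(\ex X-\ex[X\mid A])^2\le2\ex X/\delta,
\]
and $\Psi(P)\le2+2\ex X\le2+16/\delta$. \qed

\subsection{A common setting}

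We prove Theorems~\ref{thm:sharp}(b) and~\ref{thm:hit} together. For Theorem~\ref{thm:hit}, put $t_0=(\log n)/2\Lambda$.

For Theorem~\ref{thm:sharp}(b), fix $y$ with objective at most $2\log n$, and replace $x$ by $(1-1/K)x+y/K$. Put $t_0=\frac12\eps^2\log n$, and let $G_t$ have rates $x$ and be independent of $\G(P)$. Since $t_0x\le\eps P$, we may assume $\G(P)\cup G_{t_0}\subseteq\G((1+\eps)P)$.

In both settings $x$ satisfies (A1), and satisfies (A2) and (A3) up to a factor 2. A set $U\subseteq V$ is {\em $\delta$-sparse} if $x(v,U)\le\delta$ for all $v\in V$.

Choose a partition $V=V'\cup V''$ minimising the total weight of the {\em inside} pairs, those within $V'$ or within $V''$. Every vertex then has inside weight at most $1/2$. Let $K_0=\eta^{-4}$.
\begin{itemize}
\item {\em Case I: the minimum is at least $K_0$.} Put $\bar x=x$, $K_*=K_0$ and $M_0=\emptyset$.
\item {\em Case II: it is less than $K_0$.} Obtain $\bar x$ from $x$ by setting the inside pairs to zero. Put $K_*=K$, and take $M_0$ from the next lemma.
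\end{itemize}
In both cases $\bar x(v,V)\ge1/2$ for all $v$, and
\begin{equation}\label{deficit}
|M_0|+\sum_v(1-\bar x(v,V))=O(\eta^2K_*).
\end{equation}

\begin{lemma}
In Case II, let $d=|V'|-|V''|\ge0$. Then $d\le2K_0$, and a.a.s.\ $G_{t_0}[V']$ has a matching $M_0$ with $d$ edges.
\end{lemma}
\begin{proof}
By (A1), the weight inside $V'$ exceeds that inside $V''$ by $d/2$. Call $v\in V'$ heavy if its inside weight is at least $1/8$. There are $h\le16K_0$ heavy vertices.

If $h<d$, the pairs in $V'$ with no heavy end have weight at least $(d-h)/2$. Match them greedily as they arrive. Until there are $d-h$ edges, the available pairs have weight at least $(d-h)/4$. So the expected time needed is at most $4=o(t_0)$.

Now match $\min\{h,d\}$ heavy vertices in turn to unused vertices that are not heavy. Each has weight at least $1/9$ available, and fails with probability at most $e^{-t_0/9}$.
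\end{proof}

\subsection{Covering the vertices of small degree}

A {\em supply} at $u$ is a pair $(\nu,m)$, where $m=\Theta(\log n)$ is an integer and $\nu$ is a probability distribution on $V$ together with some dummy symbols. Suppose that each $u$ has $O(1)$ supplies, and that summing over them
\begin{equation}\label{budget}
\sum m\,\nu(v)\le t_0\bar x_{uv}/16\qquad\text{for all }v\in V.
\end{equation}
A {\em layer} is a family of independent Poisson variables, of mean $t_0\bar x_{uv}/40$ for each ordered pair $(u,v)$.

A random graph $\C$ is {\em thin} if the following holds for every fixed $f:V\cup\binom V2\to[0,1]$ and every $s\ge\sum_vf(v)+\sum_{uv}x_{uv}f(uv)$: the sum of $f$ over the vertices and edges of $\C$ exceeds $\eta s$ with probability $O(e^{-\eta^3s})$. Taking $f=Kx(v,\cdot)/2$ shows that w.v.h.p.\ $V(\C)$ is $\eta$-sparse.

\begin{lemma}\label{lem:small}
We can generate a set $Z$, a thin graph $\C$, ten layers, and $m$ samples from each supply $(\nu,m)$, with the following properties.
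\begin{enumerate}
\item[(a)] The samples and layers are independent of each other and of $(Z,\C,M_0)$.
\item[(b)] If $u,v\notin Z$, and $v$ is a sample at $u$ or $(u,v)$ is positive in a layer, then $uv\in G_{t_0}$.
\item[(c)] $\C$ consists of vertex-disjoint paths of length two whose set of middle vertices is $Z$. It avoids $V(M_0)$ and uses only pairs with $\bar x_{uv}>0$.
\item[(d)] A.a.s.\ $G:=G_{t_0}\cup\C$ lies in $\G((1+\eps)P)$, or in $G_{\tau_2}$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each supply an infinite sequence of independent $\nu$-distributed terms and an independent Poisson count of mean $4m$. Each term up to the count that is a vertex $v$ gives an arrival on $uv$, at a uniform time in $[0,t_0]$. By \eqref{budget}, these arrivals and ten layers can be realised as independent parts of the process.

Let $Z$ consist of the vertices having a supply with count less than $2m$. Vertices lie in $Z$ independently, each with probability at most $n^{-\alpha}$ for some constant $\alpha>0$. So w.v.h.p.\ $Z$ is $\eta$-sparse, every count is at most $\log^2n$, and at least $m$ of the first $2m$ terms of each supply outside $Z$ avoid $Z$. Otherwise we abandon.

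Expose the counts and all arrivals on pairs meeting $Z$. At $u\notin Z$, the unexposed terms are independent, with law $\nu$ conditioned to avoid $Z$. To produce a sample, with probability $\nu(Z)$ draw an artificial one from $\nu$ conditioned on $Z$, and otherwise take the next unexposed term. Use artificial samples at $Z$, and artificial layer values on pairs meeting $Z$. This gives (a) and (b), as long as $\C$ depends only on the exposed data, $M_0$ and the variables $E_{uv}$.

Let $b=\lceil2/\alpha\rceil$ and $b'=3b+2$. Paths as in (c) can be chosen greedily in any graph in which
\begin{itemize}
\item[(i)] no vertex has more than $b$ vertices of $Z$ within distance two;
\item[(ii)] each $z\in Z$ has at least two neighbours, and has at least $b'$ if another vertex of $Z$ is within distance two;
\item[(iii)] in Case II, no edge at $Z$ is an inside pair or meets $V(M_0)$.
\end{itemize}

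{\em The setting of Theorem~\ref{thm:sharp}(b).} Let $\psi_u\ge0$ be the term of $u$ in the objective, and put $s_u=1/(\psi_u+1/n)\le n$. For $s\le s_u$ we have $e^{-m_u(s)}\le2s^{-1}\log^2n$. As the $r_{uv}$ are bounded, the probability that $u$ has at most $b'$ edges of priority at most $s$ is
\[
O\big((1+m_u(s))^{b'}e^{-m_u(s)}\big)\le s^{-1}\plog .
\]
Let the list $L(u)$ consist of the $b'$ edges at $u$ of least priority if these priorities are all at most $s_u$, and let it be empty otherwise. The expected number of empty lists is at most $\plog$. Also
\[
\pr(uv\in L(u))\le y_{uv}\int_0^n\min\{1,s^{-1}\plog\}\,ds\le x_{uv}\plog .
\]
By the read-2 bound, w.v.h.p.\ the union of the lists has maximum degree at most $\plog$. The lists are independent of $Z$. Hence first moment bounds show that a.a.s.\ the union of the lists $L(z)$, $z\in Z$, satisfies (i)--(iii). We choose $\C$ in it.

For thinness, put $f'(uv)=(f(u)+f(v)+f(uv))/3$. The sum $\sum_u1_{\{u\in Z\}}\sum_{e\in L(u)}f'(e)$ is read-2, has summands at most $b'$, and has mean at most $sn^{-\alpha}\plog$. It exceeds $\eta s/3$ with probability at most $e^{-\eta s/6b'}$.

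{\em The setting of Theorem~\ref{thm:hit}.} Let $\C$ be the first system as in (c) to appear in the process, and abandon if there is none by time $2\log n$. Define $t_1\in[t_0,\log n]$ by $\sum_ue^{-t_1r(u,V)}=\log n$. The second and first moment methods give $t_1<\tau_2\le2\log n$ a.a.s. It remains to check (i)--(iii) for $G_{\tau_2}$.

We use Mecke's formula for Poisson processes. It bounds the expected number of tuples of arrivals for which an associated decreasing event holds by summing the intensity of the tuple times the probability of the event.

A violation of (i) gives a tree with at most $2b+2$ edges containing $b+1$ vertices of $Z$. The expected number of these by time $2\log n$ is at most $n^{1-\alpha(b+1)}\plog=o(1)$.

For (ii), the expected number of vertices $u$ with fewer than $b'$ neighbours at time $t_1$ is at most $\plog$. If $z\ne u$ lies in $Z$, then some supply of $z$ has fewer than $2m$ counted terms different from $u$. This event is independent of the arrivals at $u$ and has probability $n^{-\Omega(1)}$. So a.a.s.\ no such $u$ and $z$ are within distance two.

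Finally, (iii) fails with probability at most $n^{-\alpha}\plog$.

For thinness, consider the multigraph formed by the first $\log^2n$ terms of all supplies and all other arrivals up to time $2\log n$. It contains $\C$, is independent of $Z$, and has expected multiplicities at most $x_{uv}\log^3n$. With probability at least $1-e^{-\eta^2s}$ we have $\sum_{u\in Z}\sum_vx_{uv}f'(uv)\le\eta^2s$. Given this, the sum of $f'$ over the edges of the multigraph at $Z$ exceeds $\eta s/3$ with probability at most $e^{-\eta s/3}$.
\end{proof}

From now on our aim is to show that a.a.s.\ $G\in\ham$.

\section{Expansion and connectivity}

Let $k=\lfloor t_0/10^4\rfloor$. Fix a constant $0<c<10^{-3}$ with $(200ec)^{k/4}\le n^{-2}$.

\subsection{Pieces}

\begin{lemma}
There is an edge-disjoint decomposition $\bar x=x_0+\sum_{j\ge1}x_j$ with these properties.
\begin{enumerate}
\item[(a)] For $j\ge1$, the {\em piece} $x_j$ is bipartite on a set $V_j=A_j\cup B_j$. Its degrees $w_j(v)$, $v\in V_j$, are at least $c/4$. Moreover $x_j(S,V_j\setminus S)=\Omega(|S|/\log n)$ for $S\subseteq V_j$ with $|S|\le|V_j|/2$.
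\item[(b)] $V$ can be ordered so that each vertex has $x_0$-weight at most $2c$ to higher vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose some set $U$ spans remaining weight more than $c|U|$. Pass to a bipartite subgraph with at least half of this weight. In it choose $U'$ maximising the spanned weight divided by $|U'|(1+\log|U'|/\log n)$. The maximum is at least $c/4$. Comparison with $U'\setminus\{v\}$ gives the degree bound. Comparison with $S$ and $U'\setminus S$ gives a cut of weight at least $(c/4)|S|\log2/\log n$. Remove the edges of this piece and repeat. At the end every set induces a vertex of degree at most $2c$, which gives (b).
\end{proof}

Each vertex lies in $O(1)$ pieces, and $|A_j|,|B_j|=\Omega(K)$. Let $\up(v)$ and $\down(v)$ be the $x_0$-weights from $v$ to higher and to lower vertices. Put
\[
w(v)=\sum_{j\ge1}w_j(v),\qquad a(v)=\down(v)+w(v)/2\in[1/5,1].
\]

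\subsection{Ports and cuts}

Each vertex has an {\em out-copy}, of sign $+1$, and an {\em in-copy}, of sign $-1$. A copy inherits all notation from its vertex. The arc $u\to v$ joins the out-copy of $u$ to the in-copy of $v$.

Piece $j$ has two {\em ports}. One consists of the out-copies of $A_j$ and the in-copies of $B_j$, and the other of the remaining copies of $V_j$. In Case II the copies split in the same way into two {\em halves} according to $(V',V'')$, and each piece has one port in each half.

A {\em step} from a copy $u$ has the following law $\mu_u$. It goes to the copy of opposite sign of a lower vertex $v$ with probability $x_0(u,v)/a(u)$. It goes to the port of piece $j$ containing $u$ with probability $w_j(u)/2a(u)$. A {\em descent} takes steps until it reaches a port. For every copy $v$,
\begin{equation}\label{column}
\sum_u\mu_u(v)\le10c .
\end{equation}
So if a descent starts from every copy, each copy is visited at most twice in expectation. Also, a descent survives $i$ steps with probability at most $2n(10c)^i$.

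A {\em test function} $g$ takes values in $[-1,1]$ on the arcs and on the pairs $(u,\pi)$, where $u$ is a copy in a port $\pi$. Writing $j$ for the piece of $\pi$, put
\[
\|g\|=\sum_{u\to v}\bar x_{uv}|g(u,v)|+\sum_{(u,\pi)}w_j(u)|g(u,\pi)|.
\]
For a set $\cS$ of ports, let $\phi$ be the indicator of $\cS$ on ports, and let $\phi(u)$ be the probability that the descent from a copy $u$ ends in $\cS$. Define
\[
\kappa(\cS)=\sum_u\phi(u)(1-\phi(u)),\qquad g_\cS(u,e)=\sgn(u)(\phi(u)-\phi(e)),
\]
where $e$ is a copy or a port. On an arc, both ends give the same value. We call $\cS$ {\em trivial} if it is empty, contains all ports, or consists of the ports of one half in Case II.

\begin{lemma}\label{lem:cuts}
Let $\kappa=\kappa(\cS)$ and $g=g_\cS$.
\begin{enumerate}
\item[(a)] $\|g\|\le8\kappa$ and $\kappa/2\le\sum_{u,e}\mu_u(e)g(u,e)^2\le\kappa$.
\item[(b)] If $\cS$ is nontrivial then $\kappa=\Omega(K_*)$.
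\item[(c)] The sum of $e^{-\eta^3\kappa(\cS)}$ over all nontrivial $\cS$ is $o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Along a descent $\phi$ is a martingale ending in $\{0,1\}$. Thus $\phi(u)(1-\phi(u))$ is the expected sum of its squared increments, and the second statement follows from \eqref{column}. Also $\sum_e\mu_u(e)|g(u,e)|\le2\phi(u)(1-\phi(u))$. So the arcs of $x_0$ and the pairs $(u,\pi)$ contribute at most $4\kappa$ to $\|g\|$. An arc of a piece has both ends in a port $\pi$, and $|g(u,v)|\le|g(u,\pi)|+|g(v,\pi)|$. These arcs therefore add at most $4\kappa$.

(b) Suppose $\kappa\le\delta K_*$ for a small constant $\delta$. Take ports $\pi\in\cS$ and $\pi'\notin\cS$, in the same half in Case II. By (a), all but $O(\kappa)$ copies of $\pi$ have $\phi>2/3$, and all but $O(\kappa)$ copies of $\pi'$ have $\phi<1/3$. By averaging, for some $t\in(1/3,2/3)$ the arcs between $\{\phi>t\}$ and $\{\phi\le t\}$ have $\bar x$-weight $\theta\le24\kappa$. Both sets contain $\Omega(K)$ copies.

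In Case II a half is isomorphic to $(V,\bar x)$, so (A3) gives $\theta=\Omega(K)-K_0$, a contradiction.

In Case I let $U_1$ be the set of vertices with both copies in $\{\phi>t\}$, and $U_0$ the set with neither. Each $U_i$ has boundary at most $\theta$ and complement of size $\Omega(K)$. So $|U_i|\le4\theta$ by (A3). Partition the other vertices according to which copy has $\phi>t$, and add $U_0\cup U_1$ to one side. The inside weight is at most $9\theta<K_0$, again a contradiction.

(c) Join two ports by the weight $\sum_u\pr_u(\pi)\pr_u(\pi')$, where $\pr_u$ is the law of the end of the descent from $u$. Then $\kappa$ is the cut function of this graph, which has at most two components. By Karger's theorem \cite{KaS}, a connected weighted graph on at most $n$ vertices has $O(n^{2i})$ cuts of weight at most $i$ times the minimum. Now use (b) and $\eta^3K_*\ge1/\eta$.
\end{proof}

\subsection{Random subsets of the pieces}

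Each vertex $v$ independently chooses a {\em role}. For each $j$, it joins $W_j$ with probability $w_j(v)/4$ and joins $R_j$ with the same probability. With the remaining probability $1-w(v)/2$ it is {\em ordinary}, and then a uniformly random one of its copies is {\em receiving}.

Put $\xi_u=2/(1-w(u)/2)\le4$ for a receiving copy, $\xi_u=0$ for other copies, and $\xi_\pi=1$ for ports. Each $\xi_e$ has mean 1, and w.v.h.p.\ $\sum_e\mu_u(e)\xi_e=1\pm\eta$ for all $u$. Define
\[
Q_j(u,v)=\frac{4x_j(u,v)}{w_j(u)w_j(v)},\qquad n_j=\frac14\sum_{v\in A_j}w_j(v)=\Theta(|V_j|),
\]
and $\gamma=\log^{-3}n$, $\ell_0=\lceil\log^5n\rceil$, $\ell=\lceil\log^7n\rceil$. Double counting shows that a $\delta$-sparse subset of $V_j$ has $O(\delta n_j)$ vertices.

\begin{lemma}\label{lem:core}
W.v.h.p.\ the following hold for all $j$ and $U\in\{W_j,R_j\}$.
\begin{enumerate}
\item[(a)] $|U\cap A_j|,|U\cap B_j|=(1\pm\eta)n_j$, and $Q_j(v,U)=1\pm\eta$ for all $v\in V_j$.
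\item[(b)] The $(U\cap A_j)\times(U\cap B_j)$ submatrix of $Q_j$ is $J+E$, where all entries of $J$ are $1/n_j$ and $E$ has operator norm at most $1-\gamma$.
\item[(c)] Delete an $\ell^{-3}$-sparse set of rows and columns from this submatrix. Multiply $t$ copies of the result or its transpose, identifying consecutive index sets by any bijections. If $\ell_0\le t\le\ell+1$, all entries of the product are $(1+o(1))/n_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Chernoff's bound.

For (b), consider the $A_j\times B_j$ matrix with entries $x_j(u,v)/\sqrt{w_j(u)w_j(v)}$ and subtract its rank one part $\sqrt{w_j(u)w_j(v)}/4n_j$. By Cheeger's inequality the remainder has norm $1-\Omega(\log^{-2}n)$. Its rows and columns have squared norm $O(1/K)$. We obtain $E$ by keeping each row, and then each column, with probability $w_j/4$ and multiplying it by $2/\sqrt{w_j}$.

The matrix Chernoff bound \cite{T} concerns a sum of independent positive semidefinite matrices of dimension at most $n$ and norm at most $\rho$, whose mean has norm at most $M$. It says that the sum has norm above $(1+\eta)M$ with probability at most $ne^{-\eta^2M/3\rho}$. Apply it to the outer products of the kept rows, and then of the kept columns. W.v.h.p.\ each operation increases the bound on the squared norm by a factor of at most $1+\eta$.

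For (c), write the factors as $M_i=J+E_i$. Then
\[
M_1\cdots M_t=E_1\cdots E_t+\sum_{i\le t}M_1\cdots M_{i-1}JE_{i+1}\cdots E_t .
\]
The first term has entries $o(1/n)$, and the term $i=t$ has entries $(1+o(1))/n_j$. For $i<t$, the vector ${\bf1}^TE_{i+1}$ has entries $O(\ell^{-3})$. Multiplication by a further $E_{i'}=M_{i'}-J$ does not increase its Euclidean norm. So it changes the bound on the entries by a factor $1+\eta$ and an additive $O(\ell^{-3})$. The terms $i<t$ therefore total $O(\ell^{-1}/n_j)$.
\end{proof}

Given the roles, we apply Lemma~\ref{lem:small} with these supplies at each vertex $v$:
\begin{itemize}
\item $k$ samples of a step from $v$, with signs ignored;
\item for each copy $u$ of $v$, $2k$ samples with law proportional to $\mu_u(e)\xi_e$;
\item for each piece $j$ containing $v$ and each $U\in\{W_j,R_j\}$, two supplies of $k_1$ samples with law proportional to $Q_j(v,\cdot)$ on $U$.
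\end{itemize}
Here $k_1=\Theta(\log n)$ is small enough for \eqref{budget} to hold.

\section{Overview of the proof of Theorems~\ref{thm:sharp}(b) and~\ref{thm:hit}}

We build a directed cycle factor and then merge its cycles. The first stage reduces the problem to the pieces. Some vertices lie in no piece, and each port needs exactly as many out-copies as in-copies. We therefore find a fractional solution on sampled edges, correct it by a small flow, and round it. The outcome is the next lemma. A {\em linear forest} is a union of vertex-disjoint directed paths, single vertices included, and a copy is {\em free} if no arc uses it.

\begin{lemma}\label{lem:dist}
A.a.s.\ there are a spanning linear forest $F_0$ of $G$, an $O(\eta)$-sparse set $Y\supseteq Z$, and an assignment of each free copy to a port containing it, with the following properties.
\begin{enumerate}
\item[(D1)] No copy of a vertex of $Z$ is free. Each port is assigned equally many out-copies and in-copies.
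\item[(D2)] Both copies of each vertex of $(W_j\cup R_j)\setminus Y$ are assigned to ports of piece $j$.
\item[(D3)] Certain paths of $F_0$ inside $Y$ are called {\em links}. If each link joins the pieces to which its two free copies are assigned, then the pieces form a connected graph.
\item[(D4)] Call all other free copies {\em loose}. For each port $\pi$ of piece $j$ and each $v\in V_j$, the sum of $Q_j(u,v)$ over the loose copies $u$ assigned to $\pi$ is $2+O(\eta)$.
\end{enumerate}
\end{lemma}

The second stage works inside each piece. We cover $W_j$ by short paths and attach them to switches built in $R_j$. We then match almost all remaining free copies, and join the last ones by alternating paths through $W_j$. Every resulting cycle passes through a switch, so all cycles can be merged.

Several ingredients have precedents. The decomposition follows Koml\'os and Szemer\'edi \cite{KS2} and Buci\'c and Montgomery \cite{BM}. The switches resemble the comparators used in \cite{HMMP,DMMPS}. Spectra of random induced subgraphs were used for Hamiltonicity in \cite{FHMV}, and connection by random walks in \cite{BJ}. The matching process of Section~\ref{sec:tech} is a version of the walk of Goel, Kapralov and Khanna \cite{GKK}.

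\section{Proof of Lemma~\ref{lem:dist}: between the pieces}

\subsection{Links}

From each vertex run two independent descents, ignoring signs. By \eqref{column}, a.a.s.\ each has at most $3\log n$ vertices and each vertex is visited at most $k$ times, so the first supplies suffice. The union of the two descents contains a path between their last vertices. We call it a {\em candidate}, and label its ends by the pieces that the descents reached.

Keep each candidate independently with probability $\eta^2$. The links are the kept candidates that meet neither $\C\cup M_0$ nor another kept candidate. They form a thin graph. Indeed, the sum of $f$ over the kept candidates has independent summands of size $O(\log n)$, and mean $O(\eta^2s)$ by \eqref{column}.

Consider a nontrivial partition of the pieces into two classes, and let $\cS$ be the ports of one class. The number $X$ of candidates with labels in both classes has mean $\kappa=\kappa(\cS)$. So $X\ge\kappa/2$ with probability at least $1-e^{-\kappa/8}$.

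Condition on the candidates. Let $f(v)$ be the number of these $X$ candidates through $v$, divided by $\log n$. Thinness of $\C$ and \eqref{deficit} show that, with probability $1-O(e^{-\eta^3\kappa})$, at least $X/2$ of them avoid $\C\cup M_0$.

A candidate meets $O(\log^2n)$ others. Hence we can select $\Omega(X/\log^4n)$ of these whose becoming links are independent events, each of probability at least $\eta^2/2$. Thus a link crosses the partition with probability $1-O(e^{-\eta^3\kappa})$. Lemma~\ref{lem:cuts}(c) gives the connectivity in (D3).

\subsection{A fractional solution}

Orient the links, the paths of $\C$ and the edges of $M_0$, and call them {\em planted}. Let $Y$ be their vertex set, which is w.v.h.p.\ $O(\eta)$-sparse. Assign the free copies of links according to their labels, and assign copies as in (D2). Let $z_0$ give weight 1 to the planted arcs and to these assignments.

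The remaining copies are {\em active}. They are the copies of ordinary vertices outside $Y$, and the free copies of $\C\cup M_0$.

For active $u$, let $\mu'_u(e)$ be proportional to $\mu_u(e)\xi_e$ on ports and on copies outside $Y$. The normalising constant is $1+O(\eta)$, and $\sum_u\mu'_u(v)\le50c$ for every copy $v$. Discarding the samples in $Y$ from the second supplies leaves, w.v.h.p., $k$ independent samples from each $\mu'_u$. Let $\hat\mu_u$ be their empirical distribution. By the choice of $c$, a.a.s.\ no copy is sampled more than $k/4$ times. Otherwise we abandon.

Working downwards through the order, define
\[
\hat\lambda(v)=1-\sum_u\hat\lambda(u)\hat\mu_u(v)\in[3/4,1],\qquad\hat z(u,e)=\hat\lambda(u)\hat\mu_u(e).
\]
Every copy has total weight exactly 1 in $z_0+\hat z$.

\begin{claim}\label{cl:conc}
Fix a test function $g$ and $s\ge\|g\|$ with $s=\Omega(K_*)$. With probability $1-O(e^{-\eta^3s})$,
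\begin{align*}
\langle z_0,g\rangle&=\tfrac12\sum_{(u,\pi)}w_j(u)g(u,\pi)+O(\eta s),\\
\langle\hat z,g\rangle&=\sum_{u,e}a(u)\mu_u(e)g(u,e)+O(\eta s).
\end{align*}
\end{claim}
\begin{proof}
Let $t(v)\le4$ be the contribution to $\|g\|$ of the terms involving a copy of $v$, so that $\sum_vt(v)\le2s$. By thinness and \eqref{deficit}, both $\sum_{v\in Y}t(v)$ and the sum of $|g|$ over the planted arcs are $O(\eta s)$ with the required probability. The first estimate now follows from Chernoff's bound for the roles, as $\pr(v\in W_j\cup R_j)=w_j(v)/2$. We prove the second in three steps.

{\em The roles.} For every copy $u$ put
\[
\lambda^\circ(u)=1_{\{u\text{ ordinary}\}}-\xi_u\up(u),\qquad z^\circ(u,e)=\lambda^\circ(u)\mu_u(e)\xi_e .
\]
Then $\ex\lambda^\circ(u)=a(u)+1-\bar x(u,V)$, and $\xi_e$ is independent of $\lambda^\circ(u)$. Changing the role of $v$ changes $\langle z^\circ,g\rangle$ by $O(t(v))$. By McDiarmid's inequality and \eqref{deficit}, $z^\circ$ satisfies the second estimate with probability $1-2e^{-\Omega(\eta^2s)}$.

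{\em Removing $Y$.} Define $\lambda'$ and $z'$ like $\hat\lambda$ and $\hat z$, with $\mu'$ in place of $\hat\mu$. W.v.h.p.\ $\sum_u\lambda^\circ(u)\mu_u(v)=\up(v)+O(\eta)$ for all $v$, and we abandon otherwise. As $Y$ is sparse, the largest value $\Delta$ of $|\lambda'-\lambda^\circ|$ on active copies outside $Y$ satisfies $\Delta\le40c\Delta+O(\eta)$. Hence $z'-z^\circ=O(\eta\mu_u(e))$ on steps avoiding $Y$. On other steps both are $O(\mu_u(e))$. So $\langle z'-z^\circ,g\rangle=O(\eta s)$.

{\em Sampling.} Put $h=0$ on ports, and recursively $h(u)=\sum_e\mu'_u(e)(g(u,e)-h(e))$ on active copies. The bound $\sum_u\mu'_u(v)\le50c$ gives $|h|=O(\log n)$ and $\sum_u|h(u)|=O(s)$. Both $z'$ and $\hat z$ give total weight 1 to every active copy. Therefore
\[
\langle\hat z-z',g\rangle=\sum_u\hat\lambda(u)\sum_e\hat\mu_u(e)\big(g(u,e)-h(e)-h(u)\big).
\]
If we expose the samples downwards, stopping on abandonment, this is a martingale. Its increments are $O(\log n)$ and its total conditional variance is $O(s\log n)$. Freedman's inequality completes the proof.
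\end{proof}

Let $\beta(\pi)$ be the weight that $z_0+\hat z$ assigns to $\pi$ from out-copies, minus that from in-copies. For a set $S$ of active copies and ports, let $\hat z(\partial S)$ be the weight of the steps with exactly one end in $S$.

\begin{claim}\label{cl:flow}
A.a.s.\ $|\beta(\cS)|=O(\eta)\,\hat z(\partial S)$ for every such $S$, where $\cS$ is the set of ports in $S$.
\end{claim}
\begin{proof}
If $\cS$ is trivial then $\beta(\cS)=0$. For a half in Case II this holds because $|M_0|=|V'|-|V''|$. Fix a nontrivial $\cS$, and let $g=g_\cS$ and $\kappa=\kappa(\cS)$. By Lemma~\ref{lem:cuts}(c), we may ignore events of probability $O(e^{-\eta^3\kappa})$.

For any weighting $z$, with total weights $\deg_z$ at copies and imbalances $\beta_z$ at ports,
\[
\langle z,g\rangle=\sum_u\deg_z(u)\sgn(u)\phi(u)-\beta_z(\cS).
\]
Let $z^*$ be $x_0$ on arcs and $w_j(u)$ on pairs $(u,\pi)$. It has no imbalance, and its total weights are $\bar x(u,V)$. Claim~\ref{cl:conc} with $s=8\kappa$ gives $\langle z_0+\hat z,g\rangle=\langle z^*,g\rangle+O(\eta\kappa)$. With \eqref{deficit} we get $\beta(\cS)=O(\eta\kappa)$.

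It remains to show that $\hat z(\partial S)=\Omega(\kappa)$ for all $S$ whose set of ports is $\cS$. For a function $\psi$ on active copies and ports, put
\[
{\mathcal E}(\psi)^2=\sum_{u,e}\hat\mu_u(e)(\psi(u)-\psi(e))^2 .
\]
Claim~\ref{cl:conc} for $g^2$ and Lemma~\ref{lem:cuts}(a) give ${\mathcal E}(\phi)^2\ge\langle\hat z,g^2\rangle\ge\kappa/11$.

Next we show that $\rho(u)=\sum_e\hat\mu_u(e)g(u,e)$ has $\|\rho\|_2^2=o(\kappa)$. The variable $\rho^\circ(u)=\sum_e\mu_u(e)\xi_eg(u,e)$ has mean zero, and $\ex\|\rho^\circ\|_2^2=O(\kappa/K)$. The role of $v$ affects $\|\rho^\circ\|_2^2$ by $O(t(v))$. So $\|\rho^\circ\|_2^2\le\eta\kappa$ by McDiarmid's inequality.

By Cauchy--Schwarz, the part of $\rho^\circ(u)$ coming from $Y$ has square $O(\eta)\sum_e\mu_u(e)g(u,e)^2$. Sampling adds variance $O(1/k)\sum_e\mu_u(e)g(u,e)^2$. Thus, given the roles and $Y$, the $\rho(u)^2\in[0,1]$ are independent with total mean $O(\kappa/k)$. Hence $\|\rho\|_2^2\le\kappa/\sqrt k$ with probability at least $1-e^{-\kappa/\sqrt k}$.

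Now let $\psi$ be the indicator of $S$, so that $\psi-\phi$ vanishes on ports. The matrix $\hat\mu$ on active copies has row sums at most 1 and column sums at most $1/4$, so its norm is at most $1/2$. Therefore
\[
{\mathcal E}(\psi-\phi)\le2\|\psi-\phi\|_2\le4\|(I-\hat\mu)(\psi-\phi)\|_2\le4{\mathcal E}(\psi)+4\|\rho\|_2 .
\]
So ${\mathcal E}(\phi)\le5{\mathcal E}(\psi)+o(\sqrt\kappa)$, and $\hat z(\partial S)\ge\frac34{\mathcal E}(\psi)^2=\Omega(\kappa)$.
\end{proof}

\subsection{Rounding}

Regard $\hat z$ as a flow that leaves out-copies and enters in-copies, directly or through a port. By Claim~\ref{cl:flow} and the max-flow min-cut theorem, we can multiply its weights by factors $1+O(\eta)$ so that all imbalances vanish and each copy keeps total weight 1.

We use the dependent rounding theorem of Gandhi, Khuller, Parthasarathy and Srinivasan \cite{GKPS}. Weights in $[0,1]$ on a bipartite graph can be randomly rounded to $\{0,1\}$, preserving their means and all integer degrees. Moreover, Chernoff's bounds hold for nonnegatively weighted sums over the edges at any one node.

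Split each port into a node for its out-copies and a node for its in-copies. Their degrees differ by an integer, so one extra edge between them makes both degrees integers. The graph is bipartite, and we round it. Each active copy receives one arc or one port, and each port is balanced. Let $F_0$ consist of the planted and the rounded arcs. These are edges of $G$ by Lemma~\ref{lem:small}(b).

Suppose $F_0$ has a cycle. It contains a rounded arc. Let $v$ be the lowest vertex on any of its rounded arcs. The lower end of a rounded arc is a receiving copy outside $Y$. So $v\notin Y$, both arcs at $v$ are rounded, and both copies of $v$ are receiving. This is impossible.

Properties (D1)--(D3) are now established. For (D4), apply Claim~\ref{cl:conc} with $s=\Theta(K)$ to a small constant multiple of $KQ_j(u,v)$, supported on the pairs $(u,\pi)$. It gives
\[
\sum_u\hat z(u,\pi)Q_j(u,v)=\tfrac12\sum_uw_j(u)Q_j(u,v)+O(\eta)=2+O(\eta).
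\]
The correction, and w.v.h.p.\ the rounding, change this by $O(\eta)$. \qed

\section{Proof of Theorems~\ref{thm:sharp}(b) and~\ref{thm:hit}: inside the pieces}

We need two lemmas, which are proved in Section~\ref{sec:tech}. Both concern one piece $j$. The pieces are edge-disjoint, so each has ten independent layers of its own.

\begin{lemma}\label{lem:cover}
Let $U,U'$ avoid $Z$ and lie on opposite sides of the piece. Let $Q=O(x_j)$ be a nonnegative $U\times U'$ matrix with row and column sums $1+O(\eta)$. Let $F$ be a linear forest in which no arc leaves a vertex of $U$ or enters a vertex of $U'$. Using a fresh layer, w.v.h.p.\ we can find in $G$ a matching $M$, directed from $U$ to $U'$, such that $F\cup M$ is a linear forest and $(U\cup U')\setminus V(M)$ is $O(\eta^{1/3})$-sparse.
\end{lemma}

The second lemma finds both ordinary and alternating paths. Let $U\in\{W_j,R_j\}$. We are given disjoint subsets of $U\setminus Y$ of size at most $H$, called {\em cells}, and a set of {\em states}. A state $a$ has an entry $a^-$ and an exit $a^+$, which lie in one cell. Distinct states have distinct entries and distinct exits. A {\em route} from $s$ to $t$ is a nonempty sequence of states $a_1,\dots,a_q$ such that $sa_1^-,a_1^+a_2^-,\dots,a_q^+t$ are edges of $G$ in the piece. Put $M(a,b)=Q_j(a^+,b^-)$.

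\begin{lemma}\label{lem:route}
Let $1\le H\le\log^{152}n$ be an integer and $D=H\ell^5$. Let $(s_i,t_i)$ be pairs of vertices of $V_j\setminus Z$ outside the cells. Assume that each vertex occurs at most twice in these pairs, and that together they form a $D^{-4}$-sparse set. Assume also that
\begin{enumerate}
\item[(R1)] every exit and every $s_i$ has $Q_j$-weight at least $1-\ell^{-3}$ to the entries, and likewise every entry and every $t_i$ to the exits;
\item[(R2)] all entries of $M^t+M^{t+1}$ lie in $[1/2n_j,3/n_j]$ for $\ell_0\le t\le\ell$.
\end{enumerate}
Using a fresh layer and unused supplies into $U$, w.v.h.p.\ we can find routes from $s_i$ to $t_i$ for all $i$, with all their states in distinct cells. The union of these cells is $O(1/D)$-sparse. One supply is used for each occurrence of a vertex in a pair, and at most one for each vertex of a cell.
\end{lemma}

We carry out Steps 1--4 for each piece in turn. Each succeeds w.v.h.p. Write $W=W_j\setminus Y$ and $R=R_j\setminus Y$.

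\paragraph{Step 1: rails.} Apply Lemma~\ref{lem:cover} to $Q_j$ on $W$, once in each direction. This gives a linear forest spanning $W$. Delete each of its arcs independently with probability $\log^{-150}n$, and call the resulting paths $P_1,\dots,P_m$ {\em rails}. Each has at most $\log^{152}n$ vertices. Their ends form an $O(\log^{-150}n)$-sparse set, so $m=O(n_j\log^{-150}n)$.

\paragraph{Step 2: switches.} From a layer take a graph on $R$ with edge probabilities $10Q_j$. It has at least $9n_j$ edges, at most $3n_j$ vertices, and maximum degree at most $\log n$. A graph with at least twice as many edges as vertices has a subgraph of minimum degree 3, and hence a cycle of length at most $3\log n$. So we greedily find $n_j/\log^3n$ disjoint such cycles. Keeping each with probability $\log^{-146}n$, we obtain $m-1$ of them whose union is $O(\log^{-146}n)$-sparse.

Each of these cycles is even. Label it $v_i$, $i\in{\mathbb Z}_{2q}$. It becomes a {\em switch} once $v_i$ is joined to $v_{-i}$ by a new path for each $2\le i\le q-1$. These paths and the edges $v_0v_1,v_2v_3,\dots$ form two disjoint paths, the {\em wires}, with ends $\{v_0,v_1\}$ and $\{v_{-1},v_q\}$. To {\em flip} the switch is to use the other perfect matching of the cycle. This gives two wires on the same set of vertices, with ends $\{v_0,v_{-1}\}$ and $\{v_1,v_q\}$. If the wires lie in different cycles of a 2-factor, flipping merges those two cycles.

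Apply Lemma~\ref{lem:route} with $U=R_j$ and $H=1$. The states are the vertices of $R$ outside the chosen cycles, each being its own entry, exit and cell. Lemma~\ref{lem:core} gives (R1) and (R2). The terminals are sparse enough, since $D^{-4}=\Theta(\log^{-140}n)$. We request the paths that complete the switches. For each $i$ we also request paths joining $P_i$, the second wire of switch $i-1$ (if $i>1$) and the first wire of switch $i$ (if $i<m$) into a cycle $C_i$.

The cycles $C_i$ are disjoint and cover $W$. Orient $C_i$ along $P_i$. Its arcs outside $P_i$ form its {\em strand}.

\paragraph{Step 3: matching most free copies.} Let $R'$ be the unused part of $R$. The degrees of $Q_j$ on $R'$ are $1+O(\ell^{-5})$. The $C_i$ are cycles in a bipartite graph, so the two sides of $R'$ differ in size by only $O(\eta n_j)$.

By Lemma~\ref{lem:core}(b), the second largest eigenvalue of $Q_j$ on $R'$ is at most $1-\gamma$. So its Laplacian has spectral gap at least $\gamma/2$, and each $S$ with $|S|\le|R'|/2$ has boundary at least $\gamma|S|/4$. Since $\ell^{-5}=o(\gamma)$, the max-flow min-cut theorem lets us change each weight by at most half, so that all degrees become 1 on one side and a common value $1+O(\eta)$ on the other.

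Apply Lemma~\ref{lem:cover} to these weights, once in each direction. By (D4), we can also apply it with $Q_j/2$ to the loose copies of each of the two ports. Each time, $F$ consists of $F_0$ and all matchings found so far in Step 3, for any piece. Thus $F$ remains a linear forest.

\paragraph{Step 4: the last free copies.} Each arc added in Steps 1--3 uses an out-copy and an in-copy assigned to the same port. By (D1), the copies of a port that are still free can be paired, an out-copy $s_i$ with an in-copy $t_i$. Their vertices form an $O(\eta^{1/3})$-sparse set.

Apply Lemma~\ref{lem:route} with $U=W_j$ and $H=\lfloor\log^{152}n\rfloor$. Note that $\eta^{1/3}=o(D^{-4})$. The cells are the rails. The states are the rail arcs within this port, with the head as entry and the tail as exit. Again Lemma~\ref{lem:core} gives (R1) and (R2). For each route, delete the arcs $a_1,\dots,a_q$ and add
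\[
s_i\to a_1^-,\quad a_1^+\to a_2^-,\quad\dots,\quad a_q^+\to t_i .
\]
Do the same for the other port, omitting the sparse set of rails already used. We have now used ten layers, and at most two supplies into each of $W_j$ and $R_j$ at any vertex.

\paragraph{Completing the proof.} When all pieces have been treated, every copy is used by exactly one arc. So the arcs form disjoint directed cycles covering $V$.

Since $F$ has no cycle, every cycle meets some $C_i$. Each strand is intact, and each rail has lost at most one arc. Hence every vertex of $C_i$ lies on the same cycle as the strand of $C_i$. In particular every cycle contains a strand, and we have a 2-factor of $G$.

Forget the orientations. Go through the switches one at a time, flipping a switch if its wires lie in different cycles. Vertices on a common cycle stay on a common cycle. At the end, all rails and strands of any one piece lie on one cycle.

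The free copies of each link were used in Step 4. So its ends were joined to rails of the two pieces to which it was assigned. By (D3), all pieces lie on the same cycle, which is therefore a Hamilton cycle of $G$. Lemma~\ref{lem:small}(d) gives both theorems. \qed

\section{Proof of Lemmas~\ref{lem:cover} and~\ref{lem:route}}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Normalise the rows of $Q$ to sum to 1. Give each $u\in U$ an infinite sequence of samples from $Q(u,\cdot)$. The layer lets us arrange that an initial segment of it consists of edges of $G$, the length being an independent Poisson variable of mean $\delta\log n$ for some constant $\delta>0$.

Start with $M=\emptyset$ and run the following process until time $T=\eta^{-1/3}$. Each unmatched $u\in U$, at rate 1, takes its next sample $v$ and is matched to $v$. Any previous partner of $v$ is evicted.

Let $O_t$ be the unmatched part of $U$. Then $v$ is chosen at rate $a_t(v)=Q(O_t,v)$. Put $h(t)=1/(1+t)$. Let $f$ be a column of $Q$, or a function $x(v,\cdot)$ restricted to $U$. The drift of $f(O_t)$ is $-f(O_t)+\sum_{u\notin O_t}f(u)a_t(M(u))$. So $\Delta_f=f(O_t)-h(t)f(U)$ has drift
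\[
-(1+h)\Delta_f+\sum_{u\notin O_t}f(u)\big(a_t(M(u))-h\big).
\]
Its martingale part has jumps $O(1/K)$ and predictable quadratic variation $O(T/K)$. By Freedman's inequality, w.v.h.p.\ it stays within $\eta$ of zero for every $f$. With $\Delta=\max_f|\Delta_f|$, we obtain
\[
\Delta(t)\le\int_0^te^{-(t-s)}\Delta(s)\,ds+O(\eta).
\]
The integral therefore has derivative at most $O(\eta)$, and so $\Delta(t)=O(\eta T)$. Thus $a_t(v)=h(t)+O(\eta^{2/3})$ throughout, and $O_T$ is $O(\eta^{1/3})$-sparse.

An unmatched vertex of $U'$ is chosen at rate $a_t(v)$, and then stays matched. The same martingale bound shows that the unmatched part of $U'$ is $O(h(T)+\eta)$-sparse at time $T$.

Evictions of a given vertex occur at rate at most $2h(t)$, whose integral is $O(\log\log n)$. So w.v.h.p.\ no vertex uses more than $(\delta/2)\log n$ samples.

We now delete three sets of arcs. By Chernoff's bound, the ends of each set are w.v.h.p.\ $O(\eta)$-sparse.

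First delete the arc of every $u$ whose Poisson variable is below $(\delta/2)\log n$. These deletions are independent of each other and of the process, and each has probability $n^{-\Omega(1)}$.

Second, delete every arc whose insertion closed a cycle of $F\cup M$ with at most $1/\eta$ arcs of $M$. Such an insertion joins the last vertex $u$ of a path to one of $O(1/\eta)$ vertices on that path. At any time it occurs at rate $O(1/\eta K)$ with a given tail, and at rate $O(1/K)$ with a given head.

Every remaining cycle has more than $1/\eta$ arcs of $M$. Third, delete a uniformly random one of these arcs from each cycle. What is left is the required matching.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
{\em Trees.} We grow a tree of states from each $s_i$, and backwards from each $t_i$, one level at a time. A node of a forward tree takes the $k_1$ samples at its exit, or at $s_i$ if it is the root. A sample is accepted if it is the entry of a state whose cell has not been hit before. The first $\lfloor k_1/2\rfloor$ accepted states are the children of the node. Backward trees are symmetric. We stop at the first depth with at least $D^2$ leaves. This depth is $O(1)$.

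Put $\sigma_d=k_1^dD^{-4}$. Suppose that the vertices sampling at depth $d$ form an $O(\sigma_d)$-sparse set. Then any given vertex is hit $O(\sigma_{d+1})$ times in expectation. So w.v.h.p.\ the vertices sampling at depth $d+1$ are $O(\sigma_{d+1})$-sparse, and the cells hit are $O(H\sigma_{d+1})$-sparse. By induction, the union $L$ of all cells hit is $(1/D)$-sparse.

While this holds, (R1) shows that each sample is rejected with conditional probability at most $2\ell^{-3}$. So w.v.h.p.\ every node obtains its children.

Choose $D$ disjoint groups of $D$ leaves in each tree. Pair the groups of $s_i$ with those of $t_i$, obtaining {\em requests} $(S,T)$. We will connect all requests by paths of states whose interiors use distinct cells outside $L$.

{\em Weighted walks.} The layer gives a random digraph on the states, containing each arc $e$ independently with probability $4M(e)$. By (R2), for each request there is $t\in\{\ell-1,\ell\}$ with $M^t(S,T)\ge D^2/4n_j$. Give each walk $\omega$ of this length from $S$ to $T$ the weight
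\[
\nu(\omega)=\frac{n_j}{D^2}\prod_{e\in\omega}M(e).
\]
Each request has total weight at least $1/4$. For $1\le i\le\ell$, the matrix $M^i$ has row and column sums at most 2 and entries $O(1/K)$. Its entries are at most $3/n_j$ if $i\ge\ell_0$.

Prescribe $h\ge1$ vertex-disjoint subpaths of a walk, and their positions. Single states are allowed. Let $\Pi$ be the product of $M$ over their arcs. They leave $h+1$ gaps. We claim that, summed over all requests, the weight of the walks containing them is
\begin{equation}\label{pattern}
O(\Pi D^{-h})\ \text{ if some gap has length at least }\ell_0,\qquad O(n_j\Pi D^{-h})\ \text{ in any case.}
\end{equation}
Indeed, an inner gap contributes a factor at most $1/D$, or at most $3/n_j$ if it is long. An outer gap contributes at most 2, even after summing over requests, as the groups are disjoint. A long outer gap contributes at most $3D/n_j$ for each request. This proves \eqref{pattern}.

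Fix a nonempty set $I$ of requests and a set of at most $2\ell|I|$ forbidden cells. Call a walk of a request in $I$ {\em good} if its interior states lie in distinct cells that are not forbidden and avoid $L$. We bound the weight of the other walks.
\begin{itemize}
\item By \eqref{pattern}, the walks meeting a forbidden cell have weight $O(\ell^2H|I|/D)$.
\item One side of any interior position has length at least $\ell_0$. So the walks whose interior meets $L$ have weight $O(\ell/D)$ per request.
\item Two interior positions split a walk into three parts, one of which is long. Use the bound $3/n_j$ for that part and $O(1/K)$ for another. The walks that repeat a cell then have weight $O(\ell^2H/K)$ per request.
\end{itemize}
Hence the good walks have total weight $\mu\ge|I|/5$.

{\em Janson's inequality.} In its weighted form, obtained by repeating events in \cite{RW}, this bounds the probability that no good walk is present by $e^{-\mu^2/2\bar\Delta}$. Here
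\[
\bar\Delta=\sum_{\omega,\omega'}\frac{\nu(\omega)\nu(\omega')}{\prod_{e\in\omega\cap\omega'}4M(e)},
\]
summed over ordered pairs of good walks that share an arc, including equal ones.

Fix $\omega$, and suppose the common arcs form $h$ disjoint subpaths with $q$ arcs in all. There are at most $(\ell+1)^{3h}$ choices for these subpaths and their positions in $\omega'$. If no gap is long, then $q\ge\ell-1-(h+1)\ell_0$. In that case $q\ge\log n$ or $h\ge\log n$, so $n_j4^{-q}\le e^h$. By \eqref{pattern},
\[
\bar\Delta=O(\mu)\sum_{h\ge1}\big(e(\ell+1)^3/D\big)^h=O(\mu\ell^3/D).
\]
So no good walk is present with probability $e^{-\Omega(\ell^2|I|)}$. For a given $|I|$ there are $e^{O(\ell|I|\log n)}$ choices of $I$ and the forbidden cells. Thus w.v.h.p.\ a good walk is present for every choice.

{\em Disjoint paths.} Haxell's theorem \cite{H} concerns families of sets of size at most $\ell$. It gives pairwise disjoint representatives, provided that for each nonempty collection $I$ of the families, no set of at most $(2\ell-1)(|I|-1)$ points meets all their members. For each request take the sets of interior cells of the present walks whose interiors use distinct cells outside $L$. We obtain paths for all requests with no cell repeated.

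Finally, for each $i$ choose one of its $D$ paths uniformly and independently, and extend it through the two trees to a route. Each cell outside $L$ is used with probability at most $1/D$. By Chernoff's bound, w.v.h.p.\ the cells used form an $O(1/D)$-sparse set.
\end{proof}

\section{Conclusion}

For random graphs with a backbone, Hall's condition determines the sharp threshold for Hamiltonicity. Three questions remain. Can the cut bound in (A3) be reduced to a large constant? Can the factor $\eps\log n$ in Theorem~\ref{thm:sharp} be reduced to a constant, with the last statement of the theorem still holding? Do the corresponding results hold for digraphs?

\end{document}
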